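\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ve{\varepsilon}
\def\ri{{\rm i}}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}

\begin{document}

\begin{center}
{\LARGE\bf Killing tensors of unbounded rank\\[4pt] from the Bohlin lift}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The Bohlin variant of the Eisenhart lift is applied to the anisotropic harmonic
oscillator, and all Killing tensors of the resulting geodesically complete,
conformally flat space--time are determined. For four suitable frequencies, the
six--dimensional metric has irreducible Killing tensors of unbounded rank, so its
Killing algebra is not finitely generated. Three frequencies never suffice. A single
eight--dimensional metric has irreducible Killing tensors of every sufficiently large
rank, and a twenty--dimensional one of every rank. A conformally flat space--time with
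irreducible Killing tensors of unbounded rank is also built in four dimensions.
\end{abstract}

\noindent
{\bf 1. Introduction}\\

Many problems of mechanics can be recast as problems about geodesics. The Eisenhart
lift \cite{LE,DBKP} does this for a conservative system with $d$ degrees of freedom by
means of a Lorentzian metric in $D=d+2$ dimensions. Integrals of motion polynomial in
the momenta then turn into Killing tensors, the objects responsible for the
integrability of geodesic motion around rotating black holes (see \cite{FKK} for a
review).

Killing tensors form a graded algebra under the symmetrized product. We call a Killing
tensor {\it irreducible} if it is not a linear combination of the metric and of
products of Killing tensors of lower rank. This is stronger than asking that it not be
built from the metric and the Killing vectors. The space of Killing tensors of a given
rank is finite--dimensional, so the algebra fails to be finitely generated exactly when
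the irreducible ranks are unbounded.

Space--times with Killing tensors of rank three and four were obtained from integrable
tops in \cite{GHKW}. Higher ranks arise, as the dimension grows, from the Calogero
model \cite{G12} and from generalized Lense--Thirring metrics \cite{LT}. Recently,
Galajinsky \cite{G26} introduced the Bohlin variant of the lift,
\be\label{BM}
g=U(x)\left(2\,dt\,ds-dx_i\,dx_i\right),\qquad i=1,\dots,d,
\ee
which is conformally flat. From the Calogero model he obtained a six--dimensional
example with Killing tensors of rank 3 and 4, and ranks up to $d$ in dimension $d+2$.

In a fixed dimension, integrals of arbitrarily high degree are known from Kiyohara's
metrics \cite{Ki}, from Bertrand spaces \cite{BEHR}, and from the coupling constant
metamorphosis \cite{HGDR,KMP} of resonant oscillators \cite{JH}. In these constructions
the degree is raised by changing the metric. For a fixed metric, the algebra is
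generated in rank one on spaces of constant curvature, and in rank at most two on
quaternionic projective spaces \cite{DN} (see the report \cite{MNN}). We know of no
earlier conformally flat space--time with irreducible Killing tensors of unbounded rank.

The purpose of this paper is to construct such space--times. We take in (\ref{BM}) the
oscillator prepotential
\be\label{U}
U=1+\sum_{i=1}^d\omega_i^2x_i^2,\qquad \omega_i\ne0,
\ee
find all Killing tensors for arbitrary frequencies, and prove the following.

\medskip\noindent
{\bf Theorem.} {\it
\begin{itemize}
\item[(a)] For $\omega=(5,4,415,324)$ and each integer $n\ge2$, the six--dimensional
metric (\ref{BM}), (\ref{U}) has an irreducible Killing tensor of rank $r$ with
$240n<r\le1398n+1$. For $d\le3$ and any frequencies, the Killing algebra is finitely
generated.
\item[(b)] Irreducible Killing tensors in the same ranges of rank exist for the
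four--dimensional metric
\be\label{M4}
\left(1+25x_1^2+16x_2^2+415^2x_3^2-324^2x_4^2\right)
\left(dx_4^2-dx_1^2-dx_2^2-dx_3^2\right)
\ee
on any connected open set where the conformal factor is positive.
\item[(c)] One metric (\ref{BM}), (\ref{U}) with $D=8$ has irreducible Killing tensors
of every rank $r\ge2797$, and one with $D=20$ has them in every rank $r\ge1$.
\end{itemize}}

Conserved products of ladder operators are classical \cite{JH}, and their conversion
into Killing tensors is the Jacobi transform of \cite{KMP}. Our starting point is that
certain sums of such products are divisible by high powers of the particle's mass, and
the quotients are new Killing tensors. Divisibility amounts to the vanishing of a
Laurent polynomial to high order at one point. This connects the problem with the
non--finitely generated rings of \cite{GNW,CT,GK1,GK2}. From Gonz\'alez and Karu
\cite{GK1,GK2} we borrow the idea of testing the coefficient at a vertex of a lattice
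polytope, and Lemma 2 below is a variant of their obstruction. Their examples do not
apply directly, because oscillators produce only centrally symmetric polytopes.

The paper is arranged as follows. Sect.~2 shows that Killing tensors are polynomial
whenever the conformal factor is. Sect.~3 describes them for the oscillator, gives a
criterion of irreducibility, and treats $d\le3$. Sect.~4 solves a lattice problem for
four frequencies. Sect.~5 contains the examples, and Sect.~6 gathers concluding remarks.

We use dimensionless variables. Killing tensors are assumed smooth and are identified
with first integrals that are homogeneous polynomials in the momenta. Complex
coefficients are allowed: if a complex Killing tensor is irreducible, so is its real or
its imaginary part. For a multi--index $N$ we write $|N|=\sum_i|N_i|$, and inequalities
between multi--indices hold componentwise.

\vspace{0.5cm}\noindent
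{\bf 2. Metrics with a polynomial conformal factor}\\

Let $g=U(y)\eta_{AB}dy^Ady^B$, with $\eta$ constant and $D\ge3$, on a connected open
set where the polynomial $U$ does not vanish. The squared mass $\mu$ and the
reparametrized generator $X$ of the geodesic flow are
\be\label{X}
\mu=\frac{\eta^{AB}p_Ap_B}{U},\qquad
X=-\frac U2\{\,\cdot\,,\mu\}
=-\eta^{AB}p_B\frac{\partial}{\partial y^A}
-\frac\mu2\,\frac{\partial U}{\partial y^A}\frac{\partial}{\partial p_A}.
\ee
The Killing equation is $XK=0$, and $X\mu=0$. Let $\cP$ be the ring generated by
$y,p,\mu$. Its only relation is $\mu U=\eta^{AB}p_Ap_B$.

\medskip\noindent
{\bf Lemma 1.} {\it Every Killing tensor belongs to $\cP$.}

\medskip
We show by induction on $r$ that a smooth symmetric tensor $F$ of rank $r$ with
$XF\in\cP$ lies in $\cP$. Write $F=F_0+\mu F_1$ with $F_0$ traceless. Reducing $XF$
modulo $\eta^{AB}p_Ap_B$ shows that the traceless part of $\eta^{AB}p_B\partial_AF_0$
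is polynomial in $y$. All sufficiently high $y$--derivatives of $F_0$ are therefore
conformal Killing tensors of $\eta$. Such tensors are polynomial for $D\ge3$ \cite{E},
and hence so is $F_0$. Now $\mu XF_1=XF-XF_0$ has the form $G_0(y,p)+\mu G_1$, with
$G_0$ a polynomial and $G_1\in\cP$. It follows that $G_0$ is divisible by
$\eta^{AB}p_Ap_B=\mu U$. Thus $XF_1\in\cP$, and $F_1\in\cP$ by induction.

\vspace{0.5cm}\noindent
{\bf 3. The Bohlin lift of the anisotropic oscillator}\\

For the metric (\ref{BM}), (\ref{U}) one has $X=X_0+X_1$, where
\be
X_0=\sum_i\left(p_i\frac{\partial}{\partial x_i}
-\mu\omega_i^2x_i\frac{\partial}{\partial p_i}\right),\qquad
X_1=-p_s\frac{\partial}{\partial t}-p_t\frac{\partial}{\partial s},
\ee
and the relation in $\cP$ reads
\be\label{rel}
E+\mu=2p_tp_s,\qquad E=\sum_i\left(p_i^2+\mu\omega_i^2x_i^2\right).
\ee
At fixed $\mu$ the flow of $X$ is linear, so it exists for all values of its parameter
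$\sigma$. An affine parameter is proportional to $\int U d\sigma$, and $U\ge1$. The
metric is therefore geodesically complete on $\mathbb{R}^{d+2}$.

Introduce a mass variable $\ve$ of rank one and the ladder variables,
\be
\ve^2=\mu,\qquad z_i=p_i+\ri\ve\omega_ix_i,\qquad w_i=p_i-\ri\ve\omega_ix_i .
\ee
Then $X_0z_i=\ri\ve\omega_iz_i$, $X_0w_i=-\ri\ve\omega_iw_i$ and $E=\sum_iz_iw_i$. The
signs of the $\omega_i$ do not affect the metric and will be chosen as convenient. Let
$\cA$ be the algebra of polynomials in $x_i,p_i,\mu$ annihilated by $X_0$.

\medskip\noindent
{\bf Proposition 1.} {\it The Killing algebra is generated by $\cA$ and the Killing
vectors $p_t$, $p_s$, $J=tp_t-sp_s$. The algebra $\cA$ is the part of $\cA[\ve]$ even
in $\ve$, and $\cA[\ve]$ is spanned by the expressions of rank $|N|-\nu$
\be\label{K}
(\ri\ve)^{-\nu}\sum_\alpha c_\alpha\,z^{N-\alpha}w^\alpha,\qquad
0\le\alpha\le N,\quad \omega\cdot(N-2\alpha)=0,
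\ee
where $N\in\mathbb{Z}_{\ge0}^d$, $\nu\in\mathbb{Z}$, and the constants $c_\alpha$ obey
\be\label{mom}
\sum_\alpha c_\alpha\,\varphi(\alpha)=0\quad
\mbox{for all polynomials $\varphi$ of degree less than $\nu$.}
\ee}

Indeed, let $K$ be a Killing tensor, so that $K\in\cP$. Once $\ve^{\pm1}$ is adjoined,
$X_0$ is diagonal, with eigenvalues that are constant multiples of $\ve$. The operator
$X_1$ commutes with it and is locally nilpotent. Hence $X_0K=X_1K=0$.

We may take $K$ homogeneous in $t,s$, say $K=\sum_ab_at^as^{h-a}$, with $b_a$ in the
domain $\mathcal{B}$ generated by $x_i,p_i,\mu,p_t,p_s$. The equation $X_1K=0$ gives
$p_t^hK=b_hJ^h$, so $p_t^h$ divides $p_s^hb_h$. By (\ref{rel}), $p_s$ is not a zero
divisor modulo $p_t$. Thus $K=bJ^h$ with $b\in\mathcal{B}$ and $X_0b=0$. Again by
(\ref{rel}), $b$ is uniquely a combination of $1,p_t^a,p_s^a$ with coefficients
polynomial in $x_i,p_i,\mu$, and these coefficients lie in $\cA$.

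Next, $X_0$ preserves the degree $N_i$ in each pair $(x_i,p_i)$. So $\cA[\ve]$ is
spanned by those expressions (\ref{K}) which are polynomial in $x,p,\ve$. The sum $F$
in (\ref{K}) is divisible by $\ve^\nu$ exactly when it lies in $I^\nu$, where $I$ is
the ideal generated by the differences $z_i-w_i$. In the variables
\be\label{ang}
z_i=\rho_ie^{\theta_i},\qquad w_i=\rho_ie^{-\theta_i}
\ee
one has $F=\rho^N\sum_\alpha c_\alpha e^{(N-2\alpha)\cdot\theta}$. This vanishes to
order $\nu$ at $\theta=0$ if and only if (\ref{mom}) holds, which proves the
proposition.

\medskip
To detect irreducible tensors, define
\be
\Lambda=\{\alpha\in\mathbb{Z}^d:\omega\cdot\alpha=0\},\qquad
\Gamma=\{\alpha\in\Lambda:\alpha\ge0\},\qquad
S_N=\{\alpha\in\Gamma:\alpha\le N\}.
\ee
For $N\in\Gamma$ the sum (\ref{K}) runs over $S_N$. Let $\nu(N)$ be the largest $\nu$
for which (\ref{mom}) has a solution on $S_N$ with $c_0\ne0$. By linear duality,
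\be\label{nu}
\nu(N)=\min\{\deg\varphi:\ \varphi=0\mbox{ on }S_N\setminus\{0\},\ \varphi(0)\ne0\}.
\ee
Choose a real solution with $\nu=\nu(N)$ and $c_0=1$, and let $K_N$ be the part of
(\ref{K}) even in $\ve$. It is a real Killing tensor of rank $|N|-\nu(N)$.

The substitution
\be
\chi:\qquad w_i=0,\qquad t=s=0,\qquad p_t=p_s=\ve/\sqrt2
\ee
respects (\ref{rel}) and is thus a ring homomorphism. By Proposition 1, it maps a
Killing tensor of rank $r$ to a combination of the monomials
\be\label{mon}
z^N\ve^{-\nu},\qquad N\in\Gamma,\quad \nu\le\nu(N),\quad |N|-\nu=r .
\ee
Moreover, $\chi(K_N)=z^N(\ri\ve)^{-\nu(N)}$. To see this, write (\ref{K}) as
$K_N+\ve K'$ with $K'\in\cA$. Then $\chi(K')$ is a multiple of $z^N\ve^{-\nu(N)-1}$ and
vanishes by (\ref{mon}).

\medskip\noindent
{\bf Proposition 2.} {\it Let $N\in\Gamma\setminus\{0\}$ satisfy
\be\label{crit}
\nu(N)>\nu(N')+\nu(N'')\quad\mbox{whenever }N=N'+N'',\quad
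N',N''\in\Gamma\setminus\{0\}.
\ee
Then $K_N$ is irreducible.}

\medskip
Otherwise, since $\chi(\mu)=\ve^2$, the monomial $z^N\ve^{-\nu(N)}$ would be a product
of two monomials (\ref{mon}) of positive rank, with exponents $(N',\nu')$ and
$(N'',\nu'')$. If $N'$ and $N''$ are both nonzero, this contradicts (\ref{crit}). If
$N'=0$, then $\nu'<0$ and $\nu''>\nu(N)$, which (\ref{mon}) forbids.

In particular, if $N\ne0$ and $S_N=\{0,N\}$, then $\nu(N)=1$ and $K_N$ is irreducible
of rank $|N|-1$. For instance, $\omega=(1,-r)$ and $N=(r,1)$ give a four--dimensional
Bohlin metric on which the familiar integral $(z_1^rz_2-w_1^rw_2)/(\ri\ve)$ is
irreducible of any prescribed rank $r$.

\medskip
We end this section by proving that the Killing algebra is finitely generated for
$d\le3$. This argument is not used elsewhere. The lattice $\Lambda$ now has rank
$\kappa\le2$. For $\kappa=0$, $\cA$ is generated by $\mu$ and the $z_iw_i$, so let
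$\kappa=1$ or $2$. By Proposition 1, it suffices to treat
\[
\cA[\ve]=\bigoplus_{\nu\in\mathbb{Z}}(R\cap I^\nu)\,\ve^{-\nu},
\]
where $R$ is spanned by the monomials $z^\beta w^\gamma$ with
$\beta-\gamma\in\Lambda$, and $I^\nu$ is the unit ideal for $\nu\le0$.

Let $\tau$ exchange $z$ and $w$, and put $Z={\rm Spec}\,R^\tau$. As a quotient of
$\mathbb{C}^{2d}$ by a reductive group, $Z$ carries an effective $\mathbb{Q}$--divisor
$\Delta$ such that $(Z,\Delta)$ is Kawamata log terminal (klt) \cite{BGLM}. Near a
generic point of $z=w$, elements of $R$ depend on the $\rho_i^2$ and on $\kappa$ linear
combinations of the $\theta_i$, whose signs $\tau$ reverses. There $Z$ is locally
$\mathbb{C}^d\times(\mathbb{C}^\kappa/\pm1)$, and half the order of vanishing at
$\theta=0$ is the valuation of a prime divisor $\mathcal{E}$. For $\kappa=1$ this
divisor lies on $Z$. For $\kappa=2$ it is the crepant exceptional divisor of an $A_1$
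singularity, so its discrepancy for $(Z,\Delta)$ is at most zero.

By \cite[Corollary 1.4.3]{BCHM}, there is a projective birational map $Z'\to Z$ with
$Z'$ $\mathbb{Q}$--factorial, containing $\mathcal{E}$ and no other exceptional
divisor. The crepant pullback $(Z',\Delta')$ is a klt pair with $\Delta'\ge0$. Add to
$\Delta'$ a small multiple of an effective divisor linearly equivalent to
$-\mathcal{E}$. Finite generation of the relative log canonical ring
\cite[Theorem 1.2]{BCHM} then shows that $\bigoplus_{a\ge0}H^0(Z',-a\mathcal{E})$ is
finitely generated. Hence so is the $\tau$--invariant part of $\cA[\ve]$. The ring
$\cA[\ve]$ is integral over this part and lies in a quadratic extension of its field of
fractions, so it is a finite module over it. Thus $\cA[\ve]$ and its even part $\cA$
are finitely generated.

\vspace{0.5cm}\noindent
{\bf 4. A resonance of four frequencies}\\

Let $\omega=(5,4,415,-324)$. The lattice $\Lambda$ is parametrized by three integers
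$(j,k,l)$:
\be\label{par}
\alpha=(3j+4k-4l,\ \ 9j-5k-5l,\ \ 3j+4l,\ \ 4j+5l).
\ee
The inverse map is $j=4\alpha_4-5\alpha_3$, $l=4\alpha_3-3\alpha_4$,
$k=12j-9l-\alpha_1-\alpha_2$. We call $j$ the height. Besides $\Gamma$, we shall need
the larger cone
\[
C=\{\alpha\in\Lambda:\ \alpha_1,\alpha_2,\alpha_4\ge0\}.
\]
On $C$ one has
\be\label{cone}
-\tfrac45j\le l\le\tfrac{51}{40}j,\qquad l-\tfrac34j\le k\le\tfrac95j-l .
\ee
So every nonzero point of $C$ has $j\ge1$. {\it Every point of $C$ of height one has
$l=0$}, since the only other possibility, $l=1$, would require
$\frac14\le k\le\frac45$. For nonzero $N\in\Gamma$, (\ref{par}) and (\ref{cone}) give
\be\label{size}
|N|-j(N)=18j(N)-k(N)>15j(N).
\ee

For $N\in\Gamma$ let $T_N=\{\alpha\in C:N-\alpha\in C\}$, a finite set containing $S_N$.

\medskip\noindent
{\bf Lemma 2.} {\it Suppose that (\ref{mom}) has a solution supported on $T_N$ with
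$c_0\ne0$. Then the defect $\delta=j(N)-\nu$ is nonnegative, and $\delta\ge1$ if
$l(N)\ne0$.}

\medskip
Put $W=j(N)$ and $L=l(N)$. The polynomial $\prod_{a=1}^W(j-a)$ vanishes on
$T_N\setminus\{0\}$ but not at $0$, so $\nu\le W$. If $L\ne0$, then $W\ge2$. For a
point $\alpha\in T_N$ of height $W-1$ or $W$, the difference $N-\alpha$ has height one
or zero, whence $l(\alpha)=L$. The polynomial $(l-L)\prod_{a=1}^{W-2}(j-a)$ therefore
also vanishes on $T_N\setminus\{0\}$ but not at $0$, and $\nu\le W-1$.

The key fact is that defect one is attained with $l(N)$ arbitrarily large.

\medskip\noindent
{\bf Lemma 3.} {\it For $n\ge2$, the point $N^{(n)}=n(324,405,324,425)$, which has
$(j,k,l)=n(80,42,21)$, satisfies $\nu(N^{(n)})=80n-1$.}

\medskip
Write $N=N^{(n)}$ and $W=80n$. Call the set of points of $S_N$ with given $j$ a slice,
and the set with given $j$ and $l$ a row. By the resonance relation, a point of
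$\Lambda$ belongs to $S_N$ as soon as $0\le\alpha_i\le N_i$ for $i=1,2,3$. We first show:

\medskip\noindent
$(*)$ {\it For $2\le j\le W/2$, the slice of height $j$ contains $2j$ distinct rows
with at least $1,2,\dots,2j$ points, respectively.}

\medskip
Let $2\le j\le39$. Every point of $\Gamma$ of this height has
$5\alpha_1+4\alpha_2=51j-40l\le81j$ and $\alpha_3\le81j/10$, so it lies in $S_N$.
Define $q\ge0$ by $4q+1\le j\le4q+4$, and consider the points
\[
k=2q+1+k',\qquad l=j+q-h,\qquad 0\le h\le2j-1,\quad |k'|\le h .
\]
They satisfy $\alpha_1,\alpha_3\ge4q+4-j\ge0$ and $\alpha_2\ge4j-15q-5$. The last bound
is at least $3$ for $q=0$ and at least $q-1$ for $q\ge1$. These points thus lie in
$S_N$, and they form rows of $1,3,\dots,4j-1$ points.

Now let $40\le j\le40n$. In the rhombus
\[
\left|k-\tfrac{21}{40}j\right|+\left|l-\tfrac{21}{80}j\right|\le\tfrac{81}{80}j
\]
one has $0\le\alpha_1,\alpha_3\le81j/10$ and $0\le\alpha_2\le81j/8$, so its lattice
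points lie in $S_N$. For $1\le a\le2j$, a row with
$|l-\frac{21}{80}j|\le\frac{81}{80}j-\frac a2$ meets the rhombus in an interval of
length at least $a$, and so contains at least $a$ points. The number of such rows is at
least $\lfloor\frac{81}{40}j-a\rfloor\ge2j+1-a$. This proves $(*)$.

A polynomial in $k,l$ of degree at most $2j-1$ that vanishes on these rows is zero, as
one sees by dividing out the rows one at a time, starting with the longest. The
symmetry $\alpha\mapsto N-\alpha$ gives the same conclusion for the slice of height
$W-j$.

Suppose now that $\varphi$ has degree at most $W-2$ and vanishes on
$S_N\setminus\{0\}$. By $(*)$ it vanishes on the whole plane of height $W/2$, and we
divide by the equation of that plane. We continue outwards with the pairs of heights
$j$ and $W-j$, for $j=W/2-1,\dots,2$. When such a pair is reached, the quotient has
degree at most $2j-1$, so it is divisible by the equations of both planes.

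At the end we are left with a polynomial of degree at most one. It vanishes at the
points of $S_N$ whose coordinates $(j,k,l)$ are
\[
(1,0,0),\qquad (1,1,0),\qquad (W-1,42n,21n),\qquad (W,42n,21n).
\]
These points are affinely independent, so $\varphi=0$. Hence $\nu(N)\ge W-1$ by
(\ref{nu}), and equality follows from Lemma 2.

\vspace{0.5cm}\noindent
{\bf 5. Examples}\\

{\it Six dimensions.} The first example is the Bohlin metric with the frequencies of
Sect.~4. Fix $n\ge2$. Among all $N\in\Gamma$ with $l(N)=21n$ and $\nu(N)=j(N)-1$,
choose one of least rank $r_n=|N|-\nu(N)$, and call it $M^{(n)}$. This set is nonempty
by Lemma 3, and $r_n\le|N^{(n)}|-80n+1=1398n+1$. By (\ref{cone}) and (\ref{size}),
\be\label{rn}
j(M^{(n)})\ge\tfrac{40}{51}\cdot21n>16n,\qquad 240n<r_n\le1398n+1 .
\ee

Suppose that (\ref{crit}) fails for a splitting $M^{(n)}=N'+N''$. Then the defects
$j(N')-\nu(N')$ and $j(N'')-\nu(N'')$ add up to at most one. By Lemma 2, one summand,
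say $N''$, has defect zero, and so $l(N'')=0$. Then $l(N')=21n$, and $N'$ has defect
one. Its rank is $r_n-(|N''|-j(N''))<r_n$, contrary to the choice of $M^{(n)}$. Thus
(\ref{crit}) holds and $K_{M^{(n)}}$ is irreducible. Together with Sect.~3, this proves
part (a).

\medskip
{\it Four dimensions.} The second example is the metric (\ref{M4}). By Lemma 1 we may
make the substitution $(x_4,p_4)\to(\ri x_4,-\ri p_4)$ in its Killing tensors. The flow
then becomes $X_0$, with the same four frequencies, and (\ref{rel}) is replaced by
\be\label{rel4}
\sum_{i=1}^4z_iw_i+\ve^2=0 .
\ee
Every $K_N$ is again a Killing tensor. However, (\ref{rel4}) could cancel poles in
$\ve$ and so create further Killing tensors, in terms of which the $K_N$ might
decompose. We must show that Lemma 2 constrains these as well.

Put $u_i=-z_iw_i/\ve^2$, so that $u_4=1-u_1-u_2-u_3$. Since $X_0$ is diagonal, any
Killing tensor of rank $r$ is a finite sum
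\be\label{K4}
K=\sum_{m\in\Lambda}\ve^{r-|m|}z^{m_+}w^{m_-}P_m(u_1,u_2,u_3),
\ee
where $m_\pm\ge0$ are the positive and negative parts of $m=m_+-m_-$, and the $P_m$ are
polynomials. The substitution $w_1=w_2=w_3=0$, $w_4=-\ve^2/z_4$ respects (\ref{rel4})
and defines a homomorphism $\chi'$. A point of $\Lambda$ with $m_1,m_2,m_3\ge0$ belongs
to $\Gamma$, so
\[
\chi'(K)=\sum_{N\in\Gamma}P_N(0)\,z^N\ve^{r-|N|} .
\]
Also $\chi'(K_N)=z^N(\ri\ve)^{-\nu(N)}$, because $0$ is the only point of $S_N$ with
$\alpha_1=\alpha_2=\alpha_3=0$.

\medskip\noindent
{\bf Lemma 4.} {\it If $N\in\Gamma$ and $P_N(0)\ne0$, then the hypothesis of Lemma 2
holds with $\nu=|N|-r$.}

\medskip
The reflections $(x_i,p_i)\to(-x_i,-p_i)$ preserve Killing tensors. We may therefore
keep in (\ref{K4}) only the terms with $m\equiv N$ mod 2, that is, $m=N-2\alpha$ with
$\alpha\in\Lambda$. In the variables (\ref{ang}) one has $u_i=-\rho_i^2/\ve^2$ and
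\be\label{G}
\ve^\nu\rho^{-N}K=\sum_mG_m\,e^{m\cdot\theta},\qquad
G_m=P_m\prod_{i=1}^4(-u_i)^{-a_i},\qquad a_i=\tfrac12(N_i-|m_i|).
\ee
Fix generic $\rho_1,\rho_2,\rho_3$, and set
$\rho_4^2=-\ve^2-\rho_1^2-\rho_2^2-\rho_3^2$ and $\theta=\ve\xi$. Then
\[
p_i=\rho_i\cosh\ve\xi_i,\qquad x_i=\frac{\rho_i\sinh\ve\xi_i}{\ri\ve\omega_i}
\]
are regular at $\ve=0$. Since $K$ is a polynomial in $x,p,\mu$, the expression
(\ref{G}) is $O(\ve^\nu)$.

Expand $G_m=\sum_hG_{m,h}$ at large $u$, with $G_{m,h}$ homogeneous of degree $h$ in
$u_1,u_2,u_3$ and hence proportional to $\ve^{-2h}$. Negative powers of $u_4$ are
expanded here in powers of $(u_1+u_2+u_3)^{-1}$. The part of (\ref{G}) of degree $q$ in
both $\ve$ and $\xi$ is $\ve^q\sum_mG_{m,0}(m\cdot\xi)^q/q!$, and it must vanish for
$q<\nu$. Now expand $G_{m,0}$ as a Laurent series in small $u_1/u_3$ and $u_2/u_3$, and
let $c_\alpha$ be the constant term. These numbers obey (\ref{mom}), and $c_0=P_N(0)$.

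Up to a sign, $c_\alpha$ is the coefficient of $u_1^{a_1}u_2^{a_2}u_3^{a_3}$ in the
expansion of $u_4^{-a_4}P_m$. This expansion has no negative powers of $u_1$ or $u_2$,
and it is a polynomial if $a_4\le0$. So $c_\alpha\ne0$ requires $a_1,a_2\ge0$, together
with $a_3\ge0$ or $a_4>0$. The inequality $a_i\ge0$ means $0\le\alpha_i\le N_i$. In
either case both $\alpha$ and $N-\alpha$ lie in $C$, which proves the lemma.

\medskip
Consider now the Killing tensors whose image under $\chi'$ contains a monomial
$z^N\ve^{-\nu}$ with $l(N)=21n$ and defect one. The tensor $K_{N^{(n)}}$ is among them.
Choose one of least rank $r$. As in (\ref{rn}), $240n<r\le1398n+1$.

If this tensor were reducible, the monomial would be a product of two monomials
occurring in the images of tensors of lower rank. By Lemmas 2 and 4, one factor has
defect zero and $l=0$. The other has defect one and $l=21n$, which contradicts the
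minimality of $r$. This proves part (b).

\medskip
{\it Every rank.} The third example is the eight--dimensional Bohlin metric with
\be\label{om6}
\tilde\omega=\left(5,\ 4,\ 415,\ -324,\ \tfrac{415}2,\ \tfrac{415}{17}\right).
\ee
We mark the objects associated with it by a tilde. Since 415 is prime to 34, the
equation $\tilde\omega\cdot\alpha=0$ forces $2\,|\,\alpha_5$ and $17\,|\,\alpha_6$.
Hence there is an additive map
\[
\pi:\tilde\Gamma\to\Gamma,\qquad
\pi(\alpha)=\left(\alpha_1,\ \alpha_2,\
\alpha_3+\tfrac12\alpha_5+\tfrac1{17}\alpha_6,\ \alpha_4\right),
\]
which sends only $0$ to $0$. Composing the polynomials in (\ref{nu}) with $\pi$ gives
$\tilde\nu(A)\le\nu(\pi A)$ for all $A\in\tilde\Gamma$.

Let $N=M^{(n)}$, take integers $a,b\ge0$ with $a+b\le N_3$, and put
\[
\tilde N=(N_1,\ N_2,\ N_3-a-b,\ N_4,\ 2a,\ 17b).
\]
The derivations
\[
z_5^2\frac{\partial}{\partial z_3}+w_5^2\frac{\partial}{\partial w_3},\qquad
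z_6^{17}\frac{\partial}{\partial z_3}+w_6^{17}\frac{\partial}{\partial w_3}
\]
preserve the resonance condition. They also preserve the ideal generated by all the
$z_i-w_i$, and hence its powers. Apply them $a$ and $b$ times, respectively, to the sum
in (\ref{K}) with $\nu=\nu(N)$ and $c_0=1$. The result has multi--degree $\tilde N$ and
contains $z^{\tilde N}$ with a nonzero coefficient. So $\tilde\nu(\tilde N)=\nu(N)$.

For any splitting $\tilde N=A+B$ into nonzero elements of $\tilde\Gamma$, it follows that
\[
\tilde\nu(A)+\tilde\nu(B)\le\nu(\pi A)+\nu(\pi B)<\nu(N)=\tilde\nu(\tilde N).
\]
By Proposition 2, $K_{\tilde N}$ is irreducible of rank $r_n+a+16b$.

By (\ref{par}) and (\ref{rn}), $N_3=3j(N)+84n>132n$. Letting $0\le a\le15$ and
$0\le b\le132n-15$, we obtain every rank from $1398n+1$ to $2352n-240$. For $n\ge2$
consecutive intervals overlap, so every rank $r\ge2797$ occurs.

Additional oscillators change neither $S_N$ nor the splittings of a multi--index $N$
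supported on the original ones. The tensors just found therefore stay irreducible if we
add to (\ref{om6}) the frequency $2$ and the eleven frequencies $-4Q$, where
$Q=2^q-1$ and $q=1,\dots,11$. This gives $D=20$.

For $0\le b\le Q$, let $N$ have the entries $2(Q-b)$, $b$, $1$ at the frequencies $2$,
$4$, $-4Q$, and zeros elsewhere. Then $S_N=\{0,N\}$, so $K_N$ is irreducible of rank
$2Q-b$. The intervals $[Q,2Q]$ cover all ranks from 1 to 4094. This completes the proof
of part (c).

\vspace{0.5cm}\noindent
{\bf 6. Conclusion}\\

We have described all Killing tensors of the Bohlin lift of an anisotropic oscillator by
the linear conditions (\ref{mom}). Whereas the construction of \cite{G26} gives ranks up
to $D-2$, a single metric of the same form and the same dimension six as the explicit
example there has irreducible Killing tensors of unbounded rank. Six is the least
dimension in which this happens for an oscillator. Unbounded rank also occurs for a
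conformally flat metric in four dimensions, and every rank occurs for one Bohlin metric
in twenty.

Irreducibility is an algebraic property. At most $2D-1$ of these integrals are
functionally independent, but no finite set of them yields all the others by sums and
products. The mechanism is a bounded loss in the order of vanishing: each of the tensors
$K_{N^{(n)}}$ has defect one, whereas in a product every factor with $l\ne0$
contributes a defect of at least one.

Several questions remain. No field equations were imposed, and the numbers 2797 and 20
have not been optimized. The metric (\ref{M4}) is defined only where its conformal
factor is positive, and it is not presented in the form (\ref{BM}). We do not know
whether a non--oscillator prepotential in (\ref{BM}) can give unbounded rank for $D=4$
or $5$, or whether a four--dimensional conformally flat space--time can have irreducible
Killing tensors of every rank.

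\begin{thebibliography}{99}
\bibitem{LE} L. Eisenhart, {\it Dynamical trajectories and geodesics}, Ann. Math.
{\bf 30} (1929) 591.
\bibitem{DBKP} C. Duval, G. Burdet, H. K\"unzle, M. Perrin, {\it Bargmann structures
and Newton--Cartan theory}, Phys. Rev. D {\bf 31} (1985) 1841.
\bibitem{FKK} V. Frolov, P. Krtou\v{s}, D. Kubiz\v{n}\'ak, {\it Black holes, hidden
symmetries, and complete integrability}, Living Rev. Rel. {\bf 20} (2017) 6.
\bibitem{GHKW} G.W. Gibbons, T. Houri, D. Kubiz\v{n}\'ak, C. Warnick, {\it Some
spacetimes with higher rank Killing--St\"ackel tensors}, Phys. Lett. B {\bf 700} (2011)
68, arXiv:1103.5366.
\bibitem{G12} A. Galajinsky, {\it Higher rank Killing tensors and Calogero model},
Phys. Rev. D {\bf 85} (2012) 085002, arXiv:1201.3085.
\bibitem{LT} F. Gray, R.A. Hennigar, D. Kubiz\v{n}\'ak, R.B. Mann, M. Srivastava,
{\it Generalized Lense--Thirring metrics: higher--curvature corrections and solutions
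with matter}, arXiv:2112.07649.
\bibitem{G26} A. Galajinsky, {\it The Bohlin variant of the Eisenhart lift},
arXiv:2603.15626.
\bibitem{Ki} K. Kiyohara, {\it Two--dimensional geodesic flows having first integrals
of higher degree}, Math. Ann. {\bf 320} (2001) 487.
\bibitem{BEHR} A. Ballesteros, A. Enciso, F.J. Herranz, O. Ragnisco, {\it Hamiltonian
systems admitting a Runge--Lenz vector and an optimal extension of Bertrand's theorem to
curved manifolds}, Commun. Math. Phys. {\bf 290} (2009) 1033, arXiv:0810.0999.
\bibitem{HGDR} J. Hietarinta, B. Grammaticos, B. Dorizzi, A. Ramani, {\it
Coupling--constant metamorphosis and duality between integrable Hamiltonian systems},
Phys. Rev. Lett. {\bf 53} (1984) 1707.
\bibitem{KMP} E.G. Kalnins, W. Miller Jr., S. Post, {\it Coupling constant
metamorphosis and $N$th order symmetries in classical and quantum mechanics}, J. Phys. A
{\bf 43} (2010) 035202, arXiv:0908.4393.
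\bibitem{JH} J.M. Jauch, E.L. Hill, {\it On the problem of degeneracy in quantum
mechanics}, Phys. Rev. {\bf 57} (1940) 641.
\bibitem{DN} O. Dearricott, Y. Nikolayevsky, {\it Killing tensors on projective
spaces}, arXiv:2607.05819.
\bibitem{MNN} V. Matveev, A.K. Nguyen, Y. Nikolayevsky, {\it Killing tensor fields on
symmetric spaces}, arXiv:2612.30047.
\bibitem{GNW} S. Goto, K. Nishida, K. Watanabe, {\it Non--Cohen--Macaulay symbolic
blow--ups for space monomial curves and counterexamples to Cowsik's question}, Proc.
Amer. Math. Soc. {\bf 120} (1994) 383.
\bibitem{CT} A.-M. Castravet, J. Tevelev, {\it $\overline{M}_{0,n}$ is not a Mori dream
space}, Duke Math. J. {\bf 164} (2015) 1641.
\bibitem{GK1} J.L. Gonz\'alez, K. Karu, {\it Some non--finitely generated Cox rings},
Compos. Math. {\bf 152} (2016) 984, arXiv:1407.6344.
\bibitem{GK2} J.L. Gonz\'alez, K. Karu, {\it Examples of non--finitely generated Cox
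rings}, arXiv:1708.09064.
\bibitem{E} M. Eastwood, {\it Higher symmetries of the Laplacian}, Ann. Math. {\bf 161}
(2005) 1645.
\bibitem{BGLM} L. Braun, D. Greb, K. Langlois, J. Moraga, {\it Reductive quotients of
klt singularities}, Invent. Math. {\bf 237} (2024) 1643.
\bibitem{BCHM} C. Birkar, P. Cascini, C.D. Hacon, J. McKernan, {\it Existence of
minimal models for varieties of log general type}, J. Amer. Math. Soc. {\bf 23} (2010)
405.
\end{thebibliography}
\end{document}
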